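\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Critical Galton--Watson processes with countably many types and
infinite second moments: a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
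\maketitle

\begin{abstract}
Vatutin, Dyakonova and Topchii found the asymptotics of the survival
probability and a Yaglom-type limit law for critical Galton--Watson processes
with countably many types and possibly infinite offspring variance. We give a
short proof of their theorem under the same assumptions. Only the sequence of
survival probabilities has to be analyzed. An elementary comparison inequality
for generating functions then converts its asymptotics into the conditional
limit law.
\end{abstract}

\section{Definition of the process and assumptions on its mean matrix}
\label{s1}

Let $\bZ(n)=(Z_j(n))_{j\in\N}$, $n\ge0$, be a Galton--Watson process with set
of types $\N=\{1,2,\dots\}$. A particle of type $i$ has $Z_{ij}$ children of
type $j$, and its total number of children $Z_i:=\sum_jZ_{ij}$ is almost surely
finite. The symbols $\PP_i$ and $\E_i$ refer to the process started from one
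particle of type $i$. For $\bs\in[0,1]^{\N}$ put
\[
F_i(n;\bs):=\E_i\prod_{j}s_j^{Z_j(n)},\qquad
\bF(n;\bs):=\big(F_i(n;\bs)\big)_{i\in\N}.
\]
By the branching property, $\bF(n;\cdot)$ is the $n$th iterate of
$\bF:=\bF(1;\cdot)$. Inequalities between vectors and absolute values of
vectors are understood coordinatewise. We write $\|\bx\|:=\sup_j|x_j|$ and
$(\bx,\by):=\sum_jx_jy_j$.

Let $\bM=(M_{ij}):=(\E Z_{ij})$ be the mean matrix, let $M_{ij}^{(n)}$ be the
entries of $\bM^n$, and put $M_i:=\E Z_i$. An irreducible aperiodic matrix
$\bM$ is 1-recurrent and 1-positive when all the sequences $M_{ij}^{(n)}$ have
finite positive limits; the process is then critical. In this case (see
\cite[Theorem D]{VJ}) there are vectors $\bu$, $\bv$ with positive coordinates
such that
\begin{equation}\label{PF}
\bv\bM=\bv,\qquad \bM\bu=\bu,\qquad (\bv,\bu)=1,\qquad
\lim_{n\to\infty}M_{ij}^{(n)}=u_iv_j\quad(i,j\in\N).
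\end{equation}
The following class of matrices was introduced in \cite{VDT}.

\begin{definition}\label{def}
We write $\bM\in\mathcal M_1^0$ if
\begin{itemize}
\item[\rm(i)] $\bM$ is irreducible, aperiodic, 1-recurrent and 1-positive;
\item[\rm(ii)] $(\bv,\one)=1$ and $U:=\|\bu\|<\infty$;
\item[\rm(iii)] $\lim\limits_{N\to\infty}\sup\limits_i M_i^{-1}\sum\limits_{j>N}M_{ij}=0$
and $\lim\limits_{K\to\infty}\sup\limits_i M_i^{-1}\E[Z_i;Z_i>K]=0$;
\item[\rm(iv)] $M_{ij}<Cu_iv_j$ and $M_{1j}^{(m)}>cv_j$ for some $m\in\N$,
some $c,C>0$ and all $i,j$.
\end{itemize}
\end{definition}

Set
\[
Q_i(n):=\PP_i\big(\bZ(n)\ne\zero\big),\qquad
\bQ(n):=\big(Q_i(n)\big)_{i\in\N},\qquad q(n):=\big(\bv,\bQ(n)\big),
\]
\[
\Phi(t):=t-\big(\bv,\one-\bF(\one-t\bu)\big),\qquad 0\le t\le 1/U.
\]
Our purpose is to give a short proof of the main result of Vatutin, Dyakonova
and Topchii \cite[Theorem 3]{VDT}.

\begin{theorem}\label{main}
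Suppose that $\bM\in\mathcal M_1^0$ and
\begin{equation}\label{RV}
\Phi(t)=t^{1+\alpha}\ell(t),
\end{equation}
where $0<\alpha\le1$ and $\ell$ varies slowly at zero. Then

1) $q(n)=n^{-1/\alpha}\ell_1(n)$, where $\ell_1$ varies slowly at infinity;

2) $Q_i(n)\sim u_in^{-1/\alpha}\ell_1(n)$ as $n\to\infty$, for every $i$;

3) for every $i$ and every bounded vector $\bl\ge\zero$,
\begin{equation}\label{Yag}
\lim_{n\to\infty}\E_i\Big[e^{-(\bl,\bZ(n))q(n)}\,\Big|\,\bZ(n)\ne\zero\Big]
=1-\big(1+(\bv,\bl)^{-\alpha}\big)^{-1/\alpha}.
\end{equation}
Moreover, for all $m\in\N$ and $z_1,\dots,z_m\ge0$ the limit
\[
G_m(z_1,\dots,z_m):=\lim_{n\to\infty}
\PP_i\big(Z_j(n)q(n)\le z_j,\ j=1,\dots,m\,\big|\,\bZ(n)\ne\zero\big)
\]
exists and does not depend on $i$.
\end{theorem}

\noindent\textbf{Remark.} For $\bl=\zero$ the right-hand side of (\ref{Yag}) is
read as $1$. The condition $\bl\ge\zero$ appears in \cite{VDT} in the proof
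rather than in the statement; without it the expectation may be infinite. We
shall not use the first half of (iii) or the second inequality in (iv).

\medskip
For one type and finite variance, results of this kind go back to Kolmogorov
\cite{Ko} and Yaglom \cite{Ya}, and for finitely many types to Joffe and
Spitzer \cite{JS}. Infinite variance was treated by Zolotarev \cite{Zo} and
Slack \cite{Sl} for one type, and by Vatutin \cite{Va} and Goldstein and Hoppe
\cite{GH} for finitely many types. Sagitov \cite{Sa} studied linear-fractional
processes with countably many types.

Analogues for general type spaces are due to Hering and Hoppe \cite{HH} and
Asmussen and Hering \cite[Ch.~VI]{AH}, who assume uniform convergence of the
mean semigroup. More recently Cardona-Tob\'on, Kyprianou and
Mart\'{\i}n-Ch\'avez \cite{CKM} treated non-local processes in continuous time.
They assume such convergence and almost sure extinction, and use a spine
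decomposition adapted from \cite{RSS}. None of these limit theorems is used
below.

The proof in \cite{VDT} follows the iterates $\bF(n;\bs)$ uniformly in $\bs$
and passes through eleven lemmas and two auxiliary theorems. We follow only the
sequence $\bQ(n)$. This is possible because of one inequality,
Lemma~\ref{L1}(b), which says that a bound on the ratio of two vectors is
preserved under iteration. It is used for two purposes. Applied to $\bQ(1)$ and
$\bQ(2)$, it gives the estimate $\|\bQ(n)\|=O(q(n))$, which is the main
difficulty when there are infinitely many types. It also reduces part 3) to
part 2). Extinction is obtained from the fixed point equation, so no dichotomy
theorem is needed.

Several ingredients are borrowed. The reduction to a scalar recursion by a
ratio limit theorem is classical \cite{JS,Va,GH}, and the treatment of that
recursion in Lemma~\ref{L4} follows \cite{Va,VDT}. Comparing a Laplace
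transform with the survival probability at a later time is the device of Slack
\cite{Sl} for one type. Lemma~\ref{L1}(b) is an instance of the known fact that
order-preserving subhomogeneous maps are nonexpansive in Thompson's metric
\cite{LN}.

Section~\ref{s2} contains two lemmas on generating functions. The ratio limit
theorem for $\bQ(n)$ is proved in Section~\ref{s3}, and Theorem~\ref{main} in
Section~\ref{s4}. The assumptions of Theorem~\ref{main} are in force
throughout.

\section{Properties of the generating functions and their iterates}
\label{s2}

For $\bx\in[0,1]^{\N}$ put
\[
\bT(\bx):=\one-\bF(\one-\bx),\qquad \bD(\bx):=\bM\bx-\bT(\bx),
\]
and let $\bT^n$ be the $n$th iterate of $\bT$. Then
\[
\bT^n(\bx)=\one-\bF(n;\one-\bx),\qquad \bQ(n)=\bT^n(\one),\qquad
\Phi(t)=\big(\bv,\bD(t\bu)\big).
\]
From $M_{ij}\le Cu_iv_j$ and $\bM^{n-1}\bu=\bu$ we get, for all $n\ge1$,
\begin{equation}\label{dom}
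M_{ij}^{(n)}\le Cu_iv_j,\qquad
\bM^n\bx\le C(\bv,\bx)\bu\le C\|\bx\|\bu .
\end{equation}
In particular, $M_i\le Cu_i$.

\begin{lemma}\label{L1}
{\rm(a)} The map $\bD$ is nonnegative and nondecreasing.

{\rm(b)} If $\bx,\by\in[0,1]^{\N}$, $0\le\theta\le1$ and $\bx\ge\theta\by$,
then $\bT^n(\bx)\ge\theta\,\bT^n(\by)$ for all $n$.

{\rm(c)} $\sup_iD_i(\bx)/u_i=o(\|\bx\|)$ as $\|\bx\|\to0$.
\end{lemma}

\noindent\textbf{Proof.} Let $j_1,\dots,j_{Z_i}$ be the types of the children
of a type $i$ particle, and put $\pi_r(\bx):=\prod_{p<r}(1-x_{j_p})$. By
telescoping,
\[
T_i(\bx)=\E\Big[1-\prod_{r=1}^{Z_i}(1-x_{j_r})\Big]
=\E\sum_{r=1}^{Z_i}x_{j_r}\pi_r(\bx),\qquad
D_i(\bx)=\E\sum_{r=1}^{Z_i}x_{j_r}\big(1-\pi_r(\bx)\big).
\]
Each $\pi_r$ is nonincreasing with values in $[0,1]$, which gives (a). The
first expression for $T_i$ shows that $\bT$ is nondecreasing, and the second
that $\bT(\theta\by)\ge\theta\bT(\by)$. This proves (b) for $n=1$, and hence
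for all $n$. Finally, $1-\pi_r(\bx)\le\min\{1,Z_i\|\bx\|\}$, so for every $K$
\[
D_i(\bx)\le\|\bx\|\big(K\|\bx\|M_i+\E[Z_i;Z_i>K]\big).
\]
Now (c) follows from (iii) and $M_i\le Cu_i$ on letting first $\|\bx\|\to0$ and
then $K\to\infty$. \eop

By (a), $\Phi$ is nondecreasing. Being positive near zero by (\ref{RV}), it is
positive on $(0,1/U]$.

\begin{lemma}\label{L2}
For every $\varepsilon>0$ there are $k\in\N$ and $\delta>0$ such that
\[
\big|\bT^k(\bx)-(\bv,\bx)\bu\big|\le\varepsilon\|\bx\|\bu
\qquad\text{for all }\bx\in[0,1]^{\N}\text{ with }\|\bx\|\le\delta.
\]
\end{lemma}

\noindent\textbf{Proof.} Since $\bM\bu=\bu$ and $M_{il}\le Cu_iv_l$,
\[
\big|\bM^k\bx-(\bv,\bx)\bu\big|
=\big|\bM\big(\bM^{k-1}\bx-(\bv,\bx)\bu\big)\big|
\le C\|\bx\|\bu\sum_{l,j}v_l\big|M_{lj}^{(k-1)}-u_lv_j\big|.
\]
By (\ref{PF}) and (\ref{dom}), the terms of the double sum tend to zero as
$k\to\infty$ and, for $k\ge2$, are dominated by the summable array
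$(C+1)u_lv_lv_j$. Fix $k$ for which the sum is at most $\varepsilon/(2C)$.
Next,
\[
\zero\le\bM^k\bx-\bT^k(\bx)=\sum_{r=0}^{k-1}\bM^{k-1-r}\bD\big(\bT^r(\bx)\big).
\]
Here $\|\bT^r(\bx)\|\le\|\bM^r\bx\|=O(\|\bx\|)$ by (\ref{dom}).
Lemma~\ref{L1}(c) and $\bM\bu=\bu$ therefore show that the right-hand side is
at most $\frac12\varepsilon\|\bx\|\bu$ when $\|\bx\|$ is small enough. \eop

\section{Ratio limit theorem for the survival probabilities}
\label{s3}

\begin{theorem}\label{ratio}
As $n\to\infty$, $\ \sup_i\big|Q_i(n)/(u_iq(n))-1\big|\to0$.
\end{theorem}

This will follow from Lemma~\ref{L2} once we know that $\|\bQ(n)\|$ is small
and of the same order as $q(n)$.

\begin{lemma}\label{L3}
We have $q(n)\to0$, and there is $L<\infty$ such that
$0<\|\bQ(n)\|\le Lq(n)$ for all $n\ge2$.
\end{lemma}

\noindent\textbf{Proof.} The vectors $\bQ(n)$ decrease to a limit $\by$, and
$\bT(\by)=\by$ by bounded convergence. Thus
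$(\bv,\bD(\by))=(\bv,\bM\by-\by)=0$, and so $\bD(\by)=\zero$ by
Lemma~\ref{L1}(a). Hence $\by=\bM^n\by$ for all $n$. Letting $n\to\infty$ and
using (\ref{PF}), (\ref{dom}) and dominated convergence, we get $\by=t\bu$ with
$t=(\bv,\by)=\lim q(n)$. Then $\Phi(t)=(\bv,\bD(\by))=0$, so $t=0$.

By Lemma~\ref{L1}(c), there is $b\in(0,1/U]$ with $\bT(b\bu)\ge b\bu/2$. Then
$\bQ(1)\ge\bT(b\bu)\ge b\bu/2$, and Lemma~\ref{L1}(b) gives
$\bQ(2)\ge b\bu/4$. On the other hand, $\bQ(1)\le\bM\one\le C\bu$. Thus
$\bQ(2)\ge\theta\bQ(1)$ with $\theta=b/(4C)\le1$, and by Lemma~\ref{L1}(b)
\[
\bQ(n+1)\ge\theta\,\bQ(n)\qquad\text{for all }n\ge1 .
\]
Consequently all $Q_i(n)$ are positive and, by (\ref{dom}),
\[
\bQ(n+1)\le\bM\bQ(n)\le Cq(n)\bu\le C\theta^{-1}q(n+1)\bu .
\]
We may take $L=CU/\theta$. \eop

\noindent\textbf{Proof of Theorem \ref{ratio}.} Let $0<\varepsilon<1$. Apply
Lemma~\ref{L2}, with $\varepsilon/L$ in place of $\varepsilon$, to
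$\bx=\bQ(n)$. By Lemma~\ref{L3}, for all large $n$
\[
(1-\varepsilon)q(n)\bu\le\bQ(n+k)\le(1+\varepsilon)q(n)\bu .
\]
Taking the scalar product with $\bv$ shows that $q(n+k)$ lies between
$(1\pm\varepsilon)q(n)$. Therefore, for all $i$ and all large $n$,
\[
\frac{1-\varepsilon}{1+\varepsilon}\le\frac{Q_i(n+k)}{u_iq(n+k)}
\le\frac{1+\varepsilon}{1-\varepsilon}.
\]
Since $\varepsilon$ is arbitrary, the theorem follows. \eop

\noindent\textbf{Remark} (not used in the sequel). Theorem 8 of the arXiv
version of \cite{VDT} asserts, for $\bM\in\mathcal M_1^0$ and nonlinear $\bF$,
the same ratio limit for $\bT^n(\bx)$ uniformly in $\bx\ne\zero$. In that
generality, where (\ref{RV}) is not assumed, the uniformity can fail.

To see this, put $B_n=\{n^2,\dots,n^2+n\}$,
$p_n=\prod_{j=n^2}^{n^2+n-1}2^{-j}$ and $L_n=n^2/p_n$. Let $L_{ij}=L_n$ if
$j\in B_n$ and $i\ne j+1$, and let $L_{ij}=1$ in all other cases. Let the
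$Z_{ij}$, $j\in\N$, be independent, with $Z_{ij}=L_{ij}$ with probability
$2^{-j}/L_{ij}$ and $Z_{ij}=0$ otherwise. Then $M_{ij}=v_j=2^{-j}$, $\bu=\one$,
and $\E[Z_i;Z_i>K]\le K^{-1}\sum_{j\le N}\sup_lL_{lj}+2^{-N}$ for every $N$. So
$\bM\in\mathcal M_1^0$.

If $\bx$ is the unit vector of type $n^2$, then
$T_i^n(\bx)=\PP_i(Z_{n^2}(n)>0)$. For $i=n^2+n$ this is at least $p_n$, because
the type can decrease by one at each step. For any other $i$ the event requires
the birth of $L_n$ siblings of some type in $B_n$ during the first $n$
generations, which has probability at most $n/L_n=p_n/n$. Hence
$T^n_{n^2+n}(\bx)\ge nT^n_1(\bx)$, although $\bu=\one$.

\section{Proof of Theorem \ref{main}}
\label{s4}

\begin{lemma}\label{L4}
If integers $r=r(n)$ satisfy $r/n\to\gamma\in(0,\infty)$, then
$q(r)/q(n)\to\gamma^{-1/\alpha}$.
\end{lemma}

\noindent\textbf{Proof.} Since $\bv\bM=\bv$, we have
$q(n)-q(n+1)=(\bv,\bD(\bQ(n)))$. By Theorem~\ref{ratio} and Lemma~\ref{L1}(a),
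for each $\varepsilon\in(0,1)$ and all large $n$ this quantity lies between
$\Phi((1\pm\varepsilon)q(n))$. So (\ref{RV}) gives
\begin{equation}\label{rec}
q(n)-q(n+1)\sim\Phi(q(n)).
\end{equation}
As $\Phi(t)=o(t)$, it follows that $q(n+1)\sim q(n)$. Since $\Phi$ is monotone
and regularly varying, $\Phi(q(n+1))\sim\Phi(q(n))$ as well. Therefore
$\int_{q(n+1)}^{q(n)}dt/\Phi(t)\to1$, and summation yields
\[
n\sim\int_{q(n)}^{1/U}\frac{dt}{\Phi(t)}\sim\frac{q(n)}{\alpha\,\Phi(q(n))}.
\]
The last step is Karamata's theorem, which states that
$\int_y^{y_0}t^{-1-\alpha}\ell(t)^{-1}dt\sim(\alpha y^{\alpha}\ell(y))^{-1}$ as
$y\downarrow0$ (see \cite[Proposition 1.5.8]{BGT}, with $t$ replaced by $1/t$).
Substituting in (\ref{rec}), we obtain
\[
\log\frac{q(n+1)}{q(n)}=-\frac{1+o(1)}{\alpha n}.
\]
It remains to sum this relation over the indices between $n$ and $r$. \eop

\noindent\textbf{Proof of Theorem \ref{main}.} By Lemma~\ref{L4}, the function
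$\ell_1(y):=y^{1/\alpha}q(\lfloor y\rfloor)$ varies slowly at infinity. This is
part 1), and part 2) then follows from Theorem~\ref{ratio}.

In proving (\ref{Yag}) we may assume that $a:=(\bv,\bl)>0$. Put
\[
\bx_n:=\big(1-e^{-\lambda_jq(n)}\big)_{j\in\N},\qquad
r=r(n):=\lfloor a^{-\alpha}n\rfloor .
\]
The conditional expectation in (\ref{Yag}) equals $1-T_i^n(\bx_n)/Q_i(n)$. We
have $\|\bx_n\|\le\|\bl\|q(n)$ and $(\bv,\bx_n)\sim aq(n)$. By
Theorem~\ref{ratio} and Lemma~\ref{L4}, $Q_j(r)\sim aq(n)u_j$ uniformly in $j$.

Fix $\theta\in(0,1)$ and apply Lemma~\ref{L2} with
$\varepsilon<(1-\theta)a/\|\bl\|$. It provides a number $k$, independent of
$n$, such that for all large $n$
\[
\theta\,\bQ(r)\le\bT^k(\bx_n)\le\theta^{-1}\bQ(r).
\]
By Lemma~\ref{L1}(b), both inequalities persist after $n-k$ further iterations:
\[
\theta\,\bQ(r+n-k)\le\bT^n(\bx_n)\le\theta^{-1}\bQ(r+n-k).
\]
Theorem~\ref{ratio} and Lemma~\ref{L4} give
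$Q_i(r+n-k)/Q_i(n)\to(1+a^{-\alpha})^{-1/\alpha}$. Dividing by $Q_i(n)$ and
letting first $n\to\infty$ and then $\theta\uparrow1$, we arrive at
(\ref{Yag}).

Finally, $\phi(t):=1-(1+t^{-\alpha})^{-1/\alpha}$ tends to $1$ as
$t\downarrow0$. By (\ref{Yag}) and the continuity theorem for Laplace
transforms, $\phi$ is the Laplace transform of a random variable $\xi\ge0$, and
the conditional law of $q(n)(Z_1(n),\dots,Z_m(n))$ converges weakly to the law
of $\xi\,(v_1,\dots,v_m)$. By analytic continuation and continuity, the
identity $\E e^{-t\xi}=\phi(t)$ holds for all $t\ne0$ with
$\operatorname{Re}t\ge0$, the powers being principal values. Thus the
characteristic function of $\xi$ vanishes at infinity, and so $\xi$ has no
atoms. Hence the limit $G_m$ exists at every point and equals
$\PP(\xi\le\min_{j\le m}z_j/v_j)$, which does not depend on $i$. \eop

\end{document}
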